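# A ONE-RULE PROOF OF THE DOUBLE BOUNDED SCHUR THEOREM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alladi and Berkovich refined Schur's partition theorem by counting the parts in each residue class (mod 3) and placing two independent bounds on them. We prove their theorem by repeating a single rule: from a pair of partitions into distinct parts, remove a row or a hook, whichever is longer. The two bounds turn out to be bounds on these two lengths. The proof uses no generating functions, treats both orderings of the bounds together, and weakens the hypothesis $L,M\ge i+j$ to $L\ge i$.

*Keywords:* partitions, Schur's theorem, weighted words, key identity, bijection.

## §1. Introduction

In 1926 Schur [10] proved the following.

**Theorem S.** *Call a partition a Schur partition if any two of its parts differ by at least 3, and any two parts divisible by 3 differ by at least 6. Every $n$ has as many Schur partitions as it has partitions into distinct parts not divisible by 3.*

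Among the many proofs are one by recurrences due to Andrews [4], and bijections due to Bressoud [7] and Bessenrodt [6]. Alladi and Gordon [3] lifted the theorem to partitions in three colors. Alladi and Berkovich [2] then introduced two bounds $L$ and $M$ on the parts. Their double bounded theorem [2, Theorems 2 and 3] is our subject.

We know of two routes to it, both found in [2]. The first subtracts a staircase from a colored partition, separates the colors, writes the generating function as a sum of products of three $q$-binomial coefficients, and evaluates the sum. The evaluation is the *key identity* (2.1) below. Alamoudi and Alladi [1, Remark 5.8] have a short derivation of that identity, and Zhao [11] proved its unbounded form by an involution, but these arguments concern the evaluation only. The second route follows the bounds through the six steps of the Alladi–Gordon bijection, which Corteel and Lovejoy [8] present in four steps. This involves splitting a partition, conjugating, subtracting a staircase, sorting, and restoring the staircase.

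Our proof replaces all of these operations by one rule, and its reversibility is checked in a table of three lines. The resulting map coincides with that of Alladi and Gordon, which is based on ideas of Bressoud. Our contribution is the one-rule description, which we have not found in the literature, and the direct proof of the bounded theorem that it gives. Building a bijection one letter at a time is an old device, as in Foata's transformation [9].

In §2 we verify the key identity for all integer parameters, so that the analytic form of the result is also covered. The proof of the partition theorem is in §3, and **it uses nothing from §2**. In §4 we interpret the terms of the key identity, treat the case $L=M$, and compare our map with that of [3].

## §2. The key identity

Write $(z)_k=(1-z)(1-zq)\cdots(1-zq^{k-1})$. For integers $m,k$, put ${m\brack k}=(q^{m-k+1})_k/(q)_k$ if $k\ge0$, and ${m\brack k}=0$ if $k<0$. The identity of [2] states that for all integers $L,M,i,j$,

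$$
\sum_{k=0}^{\min(i,j)}q^{(i-k)(j-k)}{M-i-j+k\brack k}{M-j\brack i-k}{L-i\brack j-k}={L\brack j}{M-j\brack i}.\tag{2.1}
$$

We need only the two Pascal rules

$$
{m\brack k}=q^k{m-1\brack k}+{m-1\brack k-1}={m-1\brack k}+q^{m-k}{m-1\brack k-1}.\tag{2.2}
$$

These hold for all integers. They are trivial for $k\le0$, and for $k\ge1$ they read, up to a common factor,
$$1-q^m=q^k(1-q^{m-k})+(1-q^k)=(1-q^{m-k})+q^{m-k}(1-q^k).$$

Both sides of (2.1) vanish unless $i,j\ge0$, so assume this. For $0\le k\le i$ the definition gives

$$
{M-i-j+k\brack k}{M-j\brack i-k}=\frac{(q^{M-i-j+1})_i}{(q)_k(q)_{i-k}}={M-j\brack i}{i\brack k}.\tag{2.3}
$$

So the left side of (2.1) is ${M-j\brack i}f_i$, where
$$f_i=\sum_{k\in\mathbb Z}q^{(i-k)(j-k)}{i\brack k}{L-i\brack j-k}.$$
Apply the first rule in (2.2) to the last factor, shift $k$ in one of the two resulting sums, and apply the second rule:
$$
f_i=\sum_k q^{(i+1-k)(j-k)}\left({i\brack k}+q^{i+1-k}{i\brack k-1}\right){L-i-1\brack j-k}=f_{i+1}.
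$$
Hence $f_i=f_0={L\brack j}$, which proves (2.1). This last computation is the classical induction for the $q$-Vandermonde sum, and we claim no novelty for it.

## §3. Combinatorial proof

We use the colored integers of [3]. These are the symbols $a_n,b_n$ for $n\ge1$ and $ab_n$ for $n\ge2$, and the subscript is the *size*. A *Type-1 partition* is a finite sequence of symbols in which the size drops by at least 1 at each step, and by at least 2 when

$$
\text{the earlier symbol has color } ab,\quad\text{or the earlier has color } a\text{ and the later has color } b.\tag{3.1}
$$

It is a partition of the sum of its sizes. We write $r,s,t$ for its numbers of $a$-parts, $b$-parts and $ab$-parts.

A *pair* $\pi=(\alpha,\beta)$ consists of two partitions into distinct positive parts. We write $i,j$ for their numbers of parts, and $\alpha_1,\beta_1$ for their largest parts (0 for an empty partition). Put

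$$
u=\alpha_1+j,\qquad v=\beta_1.
$$

In terms of Ferrers graphs, $v$ is the length of the first row of $\beta$. The number $u$ is the length of the *hook* made of the first row of $\alpha$ and the first column of $\beta$.

**The rule.** Given a nonempty pair, remove the longer of the two, taking the row in a tie.

* *Row move* ($v\ge u$). Delete the largest part of $\beta$, and record $b_v$.
* *Hook move* ($u>v$). Delete the largest part of $\alpha$, and subtract 1 from every part of $\beta$. Record $ab_u$ if this erases a part of $\beta$, and $a_u$ otherwise.

The move can always be made. In the first case $\beta_1\ge u>0$, and in the second $\alpha_1>\beta_1-j\ge0$. Also, $ab_u$ is recorded only when $u\ge2$.

Repeat until the pair is empty, and let $\Phi(\pi)$ be the sequence recorded. Here is the rule applied to the example in [2, §4].

| $\alpha$ | $\beta$ | $u$ | $v$ | record |
|---|---|---|---|---|
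| 6, 5, 3, 2, 1 | 9, 8, 6, 4, 2, 1 | 12 | 9 | $ab_{12}$ |
| 5, 3, 2, 1 | 8, 7, 5, 3, 1 | 10 | 8 | $ab_{10}$ |
| 3, 2, 1 | 7, 6, 4, 2 | 7 | 7 | $b_7$ |
| 3, 2, 1 | 6, 4, 2 | 6 | 6 | $b_6$ |
| 3, 2, 1 | 4, 2 | 5 | 4 | $a_5$ |
| 2, 1 | 3, 1 | 4 | 3 | $ab_4$ |
| 1 | 2 | 2 | 2 | $b_2$ |
| 1 | empty | 1 | 0 | $a_1$ |

We first recover the unbounded theorem of Alladi and Gordon.

**Theorem 1.** *The map $\Phi$ is a bijection from the pairs of total size $n$ with $i$ and $j$ parts onto the Type-1 partitions of $n$ with $r+t=i$ and $s+t=j$.*

*Proof.* Fix a pair $\pi'=(\alpha',\beta')$, with associated numbers $j',u',v'$, and a symbol $x$ of size $m$. We ask which pairs record $x$ and leave $\pi'$. The color of $x$ tells us how to undo the move, so there is only one candidate. In the table, $\beta'+1$ is $\beta'$ with every part increased by 1.

| $x$ | $\alpha$ | $\beta$ | new first part is positive and largest | rule selects this move |
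|---|---|---|---|---|
| $b_m$ | $\alpha'$ | $(m,\ \beta')$ | $m>v'$ | $m>u'$ |
| $a_m$ | $(m-j',\ \alpha')$ | $\beta'+1$ | $m>u'$ | $m>v'+1$, or $\beta'$ is empty |
| $ab_m$ | $(m-j'-1,\ \alpha')$ | $(\beta'+1,\ 1)$ | $m>u'+1$ | $m>v'+1$ |

The candidate works exactly when both conditions in its line hold. If $\pi'$ is empty, they hold for every symbol $x$.

Otherwise, let $y$ be the symbol recorded from $\pi'$. It has size $m'=\max(u',v')$, and it has color $b$ exactly when $v'\ge u'$, in which case $\beta'$ is nonempty. The conditions therefore say:

* for $x=b_m$, that $m\ge m'+1$;
* for $x=a_m$, that $m\ge m'+2$ if $y$ has color $b$, and $m\ge m'+1$ if not;
* for $x=ab_m$, that $m\ge m'+2$.

This is precisely the condition for $x$ to stand immediately before $y$ in a Type-1 partition. So $\Phi(\pi)$ is always of Type 1. Conversely, reading any Type-1 partition from its last symbol to its first, starting from the empty pair, builds its unique preimage.

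Finally, each move lowers the total size by the size recorded. Recording $a$, $b$ or $ab$ lowers $(i,j)$ by $(1,0)$, $(0,1)$ or $(1,1)$ respectively. ∎

Now we bring in the bounds. If a Type-1 partition has sizes $n_1>n_2>\cdots$, define the *reach* of its $k$-th part to be $n_k+k-1$. The reaches are weakly decreasing.

**Theorem 2.** *Let $i,j\ge0$ and let $L,M$ be integers with $L\ge i$. Let $V(n;i,j,L,M)$ count the pairs of total size $n$ in which $\alpha$ has $i$ parts, all $\le M-j$, and $\beta$ has $j$ parts, all $\le L$.*

*Then $V(n;i,j,L,M)$ equals the number of Type-1 partitions of $n$ with $r+t=i$ and $s+t=j$ in which every $b$-part has reach $\le L$ and every other part has reach $\le M$.*

*Proof.* We show that $\Phi$ matches the bounds. Since reaches weakly decrease, only the first part of each kind matters.

Suppose the first part not of color $b$ is the $k$-th. The $k-1$ earlier moves were row moves, which left $\alpha$ alone and removed $k-1$ parts of $\beta$. So this part has size $\alpha_1+j-(k-1)$, and **its reach is $\alpha_1+j$**. If there is no such part, then $i=0$ and both conditions involving $M$ are vacuous.

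Suppose the first $b$-part is the $k$-th. The $k-1$ earlier moves were hook moves, each of which lowered the largest part of $\beta$ by 1. So this part has size $\beta_1-(k-1)$, and **its reach is $\beta_1$**. If there is no $b$-part, then $i$ hook moves erased all of $\beta$. Thus $\beta_1\le i\le L$, and both conditions involving $L$ hold. ∎

This completes the proof of the double bounded theorem. What remains is to restate it in the two forms given in [2, Theorems 2 and 3], where $M\ge L\ge i+j$ is assumed.

**Theorem 3.** *Let $i,j\ge 0$ and $M\ge L\ge i$. For $l\ge0$, let $S(n;r,s,t,l,L,M)$ count the Type-1 partitions of $n$ with $r$ $a$-parts and $t$ $ab$-parts of size $\le M$ and $s$ $b$-parts of size $\le L-l$, in which exactly $l$ parts have size $\ge L-l+2$ and none has size $L-l+1$. Then*
$$
V(n;i,j,L,M)=\sum_{\substack{r+t=i\\ s+t=j}}\ \sum_{l\ge0}S(n;r,s,t,l,L,M).
$$

*Proof.* Classify the Type-1 partitions in Theorem 2 by the number $l$ of parts of reach $>L$. This number is $l$ exactly when the first $l$ parts have size $\ge L-l+2$ and all later parts have size $\le L-l$. Equivalently, exactly $l$ parts have size $\ge L-l+2$ and none has size $L-l+1$.

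The $b$-parts then have reach $\le L$ exactly when none is among the first $l$ parts, that is, when they have size $\le L-l$. Given this, and since $L\le M$, the remaining condition says that all reaches are $\le M$. As the largest reach is the largest size, this means that the $a$-parts and $ab$-parts have size $\le M$. ∎

NOTE. If $L\ge M$ and $L\ge i$, classify instead by the number $l$ of parts of reach $>M$. The same proof gives the companion theorem indicated in [2]. There the $b$-parts have size $\le L$, the other parts have size $\le M-l$, exactly $l$ parts have size $\ge M-l+2$, and none has size $M-l+1$.

Now make the substitution of [3],
$$
a_m\mapsto3m-2,\qquad b_m\mapsto3m-1,\qquad ab_m\mapsto3m-3,\tag{3.2}
$$
giving color $a$ to the parts of $\alpha$ and color $b$ to those of $\beta$. This is a bijection from the symbols to the positive integers. On both sides of Theorem 3 it turns the total $n$ into $3n-2i-j$.

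A drop in size of at least 2 becomes a difference of at least 4, and a drop of at most 0 becomes a difference of at most 2. For a drop of exactly 1, with later symbol of color $b,a,ab$ respectively, the difference is

* $3,4,5$ after a $b$-part;
* $2,3,4$ after an $a$-part;
* $1,2,3$ after an $ab$-part, the last being between multiples of 3.

Schur's conditions thus exclude exactly the cases (3.1), and Type-1 partitions become Schur partitions. The size $L-l+1$ corresponds to $3(L-l)$, $3(L-l)+1$ and $3(L-l)+2$, the last of which is already excluded by the bound on $b$-parts. So Theorem 3 becomes the following.

**Theorem 4.** *Let $i,j\ge0$ and $M\ge L\ge i$. Let $P(n;i,j,L,M)$ count the partitions of $n$ into distinct parts consisting of $i$ parts $\equiv1\pmod 3$, all $\le3(M-j)-2$, and $j$ parts $\equiv2\pmod3$, all $\le3L-1$.*

*Let $G(n;r,s,t,l,L,M)$ count the Schur partitions of $n$ having*

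* *$r$ parts $\equiv1\pmod3$, all $\le3M-2$;*
* *$s$ parts $\equiv2\pmod3$, all $\le3(L-l)-1$;*
* *$t$ parts $\equiv0\pmod3$, all $\le3M-3$;*
* *exactly $l$ parts $>3(L-l)+2$, and no part equal to $3(L-l)$ or $3(L-l)+1$.*

*Then*
$$
P(n;i,j,L,M)=\sum_{\substack{r+t=i\\ s+t=j}}\ \sum_{l\ge0}G(n;r,s,t,l,L,M).
$$

The companion for $L\ge M$ translates in the same way. Theorem S itself is Theorem 1 under (3.2), summed over $i$ and $j$.

**Remark.** The hypothesis $L\ge i$ cannot simply be dropped. For $i=j=1$, $L=0$ and $M=n=2$, the partition $ab_2$ meets the conditions of Theorem 2, while $V=0$.

## §4. Other connections

Nothing in this section is needed for the proofs above. Put $T_k=k(k+1)/2$. We use the classical fact that, for $N\ge0$, the partitions into $k$ distinct parts $\le N$ have generating function $q^{T_k}{N\brack k}$ (see [5, Chapter 3]).

We begin with the meaning of the terms in (2.1). A row move deletes a part $v\ge u>\alpha_1$, which exceeds the current number of parts of $\alpha$. A hook move lowers that number, and every part of $\beta$, by 1. So the parts of $\beta$ deleted by row moves were originally $>i$, while those erased by hook moves were originally $\le i$. Thus $t$ is the number of parts of $\beta$ that are $\le i$.

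For $L\ge i$ and $M\ge j$, the Type-1 partitions in Theorem 2 with $t=k$ therefore have generating function
$$
q^{T_i}{M-j\brack i}\cdot q^{T_k}{i\brack k}\cdot q^{i(j-k)+T_{j-k}}{L-i\brack j-k}.
$$
By (2.3), this is $q^{T_i+T_j}$ times the $k$-th term of (2.1), in agreement with [2]. Splitting $\beta$ at $i$ is the first step of the bijection in [3], and it is also the basis of the derivation in [1].

Next consider $L=M\ge0$. The first part of $\Phi(\alpha,\beta)$ has size $\max(\alpha_1+j,\beta_1)$. Hence the Type-1 partitions with all sizes $\le L$, weighted by $A^{r+t}B^{s+t}q^n$, have generating function
$$
\sum_{\substack{i,j\ge0\\ i+j\le L}}A^iB^jq^{T_i+T_j}{L\brack j}{L-j\brack i}.
$$
This is the $q$-multinomial formula of [2, §5], obtained here without recurrences.

Finally, we explain why $\Phi$ is the Alladi–Gordon map. Let $\beta$ have $s$ parts $>i$. After its staircase is subtracted, their construction holds two weakly decreasing lists,
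$$
X_h=\alpha_h+\#\{\text{parts of }\beta\text{ in }[h,i]\}-(i-h),\qquad Y_m=\beta_m-i-(s-m),
$$
for $1\le h\le i$ and $1\le m\le s$. Here $X_h$ has color $ab$ or $a$ according as $h$ is or is not a part of $\beta$, and $Y_m$ has color $b$. The lists are merged, with ties going to $Y$, and the staircase is restored.

In our procedure, after $h-1$ hook moves and $m-1$ row moves, we have $u=X_h+c$ and $v=Y_m+c$ whenever these entries exist. The common shift $c=(i-h)+(s-m)+1$ is the number of symbols to be recorded after the present one, which is the staircase entry for that position. Comparing $u$ with $v$ thus carries out the same merge, without ever forming the lists or the staircase.
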